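\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FL}{\mathbf{L}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The specular boundary layer]{A short construction of the Boltzmann boundary layer with specular reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huang, Jiang and Wang on existence, uniqueness, continuity and exponential decay of the steady hard-sphere boundary layer with perturbed specular reflection in weighted $L^\infty_{x,v}$. After reflection to the whole line, the linearized problem splits into one coercive equation and four scalar integrations, and no approximate problem is needed. The solution is also shown to decay at the same rate as the source.
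\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the half-space problem
\begin{equation}\label{BE}
v_3\partial_xF=Q(F,F)+\mathcal S,\qquad x\in\R_+=(0,\infty),\quad v\in\R^3,
\end{equation}
for a gas of hard spheres. The collision operator is
\[
Q(F_1,F_2)(v)=\int_{\R^3}\int_{\mathbb S^2}|(v-u)\cdot\omega|\,\{F_1(u')F_2(v')-F_1(u)F_2(v)\}\,d\omega du,
\]
with $u'=u+[(v-u)\cdot\omega]\omega$ and $v'=v-[(v-u)\cdot\omega]\omega$. Writing $Rv=(v_1,v_2,-v_3)$, we prescribe
\[
F(0,v)|_{v_3>0}=F(0,Rv)+F_b(Rv),\qquad
\lim_{x\to\infty}F(x,v)=\mu(v):=\frac{e^{-|v-\fu|^2/2}}{(2\pi)^{3/2}},
\]
where $\fu=(\fu_1,\fu_2,0)$ is constant and the datum $F_b$ vanishes for $v_3\ge0$. The substitution $F=\mu+\sqrt\mu\,\ff$, $\mathcal S=\sqrt\mu\,S$, $F_b=\sqrt\mu\,f_b$ leads to
\begin{equation}\label{NL}
\begin{cases}
v_3\partial_x\ff+\FL\ff=\Gamma(\ff,\ff)+S,\\
\ff(0,v)|_{v_3>0}=\ff(0,Rv)+f_b(Rv),\\
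\lim_{x\to\infty}\ff(x,v)=0,
\end{cases}
\end{equation}
where
\[
\Gamma(f,g)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu g),\qquad \FL f=-\Gamma(\sqrt\mu,f)-\Gamma(f,\sqrt\mu).
\]

For prescribed incoming data, the linear theory of \eqref{BE} is due to Bardos--Caflisch--Nicolaenko \cite{BCN} and Coron--Golse--Sulem \cite{CGS}. Ukai--Yang--Yu \cite{UYY} and Golse \cite{Go} solved the nonlinear problem by adding a damping term and then removing it; Bernhoff \cite{Be} gave an abstract linear $L^2$ version of this method which allows reflecting walls. For specular reflection, Golse--Perthame--Sulem \cite{GPS} obtained existence, uniqueness and decay by energy estimates, in norms of $L^2$ type in $v$. The Hilbert expansion in \cite{GHW} requires pointwise bounds and continuity, and these were established by Huang--Jiang--Wang \cite{HJW}. Their proof works in a slab, penalizes the equation, damps the reflection, and reaches the full collision operator by a continuation argument. The approximations are then removed one after another, using macroscopic estimates and the $L^2$--$L^\infty$ method of Guo \cite{Guo} along specular cycles. Later, Huang--Wang \cite{HW} treated diffuse reflection. Jiang--Luo--Wu \cite{JLW} treated Maxwell reflection, the specular case included, for all cutoff kernels, again by means of slabs and damping. Our purpose is to prove the theorem of \cite{HJW} directly, from the classical properties of $\FL$ alone.

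We use the following notation. The collision frequency is $\nu(v)$, and $\mathbb N$ is the null space of $\FL$. The inner product of $L^2_v$ is $\langle\cdot,\cdot\rangle$. The space $L^2_\nu=L^2(\R^3,\nu\,dv)$ has norm $|\cdot|_\nu$, and $\|f\|_\nu=\|\sqrt\nu f\|_{L^2_{x,v}}$. The grazing set is $\gamma_0=\{(0,v):v_3=0\}$. For $\s\geq0$ we put
\[
w(v)=(1+|v|^2)^{\beta/2}e^{\varsigma|v-\fu|^2},\qquad
\|f\|_{\infty,\s}=\|e^{\s|x|}wf\|_{L^\infty_{x,v}},
\]
where $x$ ranges over $\R_+$ or $\R$ according to the context. Constants $C$ may depend on $\beta,\varsigma,\fu$ and the decay rate under consideration, but never on the data. A \emph{solution} of a half-space problem is a function with $w\ff\in L^\infty_{x,v}$ which satisfies the equation in the sense of distributions. It is then Lipschitz in $x$ for a.e.\ $v$, and the conditions at $x=0$ and $x=\infty$ are imposed for a.e.\ $v$. Finally, with $c_0$ the coercivity constant in \eqref{coer} below, let
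\[
\s_*:=c_0\inf_{v_3\ne0}\frac{\nu(v)}{|v_3|}>0 .
\]

\begin{theorem}\label{main}
Let $\beta\ge3$, $0\le\varsigma<\frac14$ and $0<\s_0<\s_*$. There are $\delta_0,C_0>0$, depending only on $\beta,\varsigma,\fu,\s_0$, with the following property. Suppose that $S(x,\cdot)\in\mathbb N^\perp$ for a.e.\ $x$, that
\begin{equation}\label{comp}
\int_{\R^3}\big(1,\ v_1-\fu_1,\ v_2-\fu_2,\ |v-\fu|^2\big)\,v_3f_b\sqrt\mu\,dv=0,
\end{equation}
and that $\delta:=|wf_b|_{L^\infty_v}+\|\nu^{-1}S\|_{\infty,\s_0}\le\delta_0$. Then \eqref{NL} has a solution with
\begin{equation}\label{est}
\|\ff\|_{\infty,\s_0}\le C_0\delta .
\end{equation}
It is the only solution such that $\|\ff\|_{\infty,0}\le C_0\delta_0$ and $\|\ff\|_{\infty,\s}<\infty$ for some $\s>0$. If $S$ is continuous on $\R_+\times\R^3$ and $f_b$ is continuous on $\R^3$, then $\ff$ is continuous on $([0,\infty)\times\R^3)\setminus\gamma_0$.
\end{theorem}

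\begin{remark}
This contains \cite[Theorem 1.1]{HJW}. Indeed, let $0<\s<\s_0$, $C=C_0\s_0$ and $\delta\le\delta_0(\s_0-\s)/\s_0$. Then $C_0\delta\le C\delta/(\s_0-\s)\le C_0\delta_0$, so there is exactly one solution with
\begin{equation}\label{old}
\|e^{\s x}w\ff\|_{L^\infty_{x,v}}\le\frac{C\delta}{\s_0-\s},
\end{equation}
and $C$ is independent of $\s$. This is the assertion made there. Theorem \ref{main} adds the endpoint $\s=\s_0$ and a smallness threshold independent of $\s$. In \cite{HJW} the number $\s_0$ is taken small in the course of the proof. Remark \ref{nec} shows that an upper bound on it is necessary.
\end{remark}

\begin{remark}
The proof rests on a parity observation. Let $E$ be the space of collision invariants that are even in $v_3$. On the orthogonal complement of $E\oplus v_3E$ the operator $\FL$ is coercive, so the projected equation can be solved at once. Its residual lies in $v_3E$ and is cancelled by an $E$-valued function, found by integrating from infinity. Being even in $v_3$, this correction does not disturb the specular condition.

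Several ingredients are borrowed. The splitting is essentially the zero Mach number case of the reduction which Pogan--Zumbrun \cite[Section 2]{PZ} use to construct center manifolds in Hilbert spaces; see Li--Yang \cite{LY} for a related decomposition of moment systems. The lifting of $f_b$ is that of \cite{GPS,HJW}, and mirror extension is classical. Existence by duality, and the passage from $L^2$ to $L^\infty$ by alternating integration in $x$ with the smoothing of the collision kernel, are in the spirit of \cite{UYY,Go}. The final contraction is as in \cite{HJW}. Our contribution is to combine the splitting with the mirror symmetry, which removes every approximation step and the separate macroscopic estimates.
\end{remark}

Section \ref{P} recalls the facts we need about $\FL$ and $\Gamma$. The linearized problem is solved in Section \ref{L}, and Theorem \ref{main} is deduced in Section \ref{M}.

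\section{Preliminary}\label{P}

Translation of $v$ by $\fu$ preserves $v_3$ and commutes with $R$ and $Q$. It turns $w$ into a weight comparable to the one with $\fu=0$. Only the constants in the estimates of Sections \ref{P} and \ref{L} are affected, so in these two sections we take $\fu=0$.

The following properties of the hard-sphere operator are classical; see \cite[Chapters 1 and 3]{Gl} and \cite{BCN}.
\begin{enumerate}[(I)]
\item $\FL=\nu-K$, where $\nu$ is continuous, radial and comparable to $1+|v|$, and $Kf(v)=\int k(v,u)f(u)\,du$ with
\[
k(v,u)=\frac{c_1}{|v-u|}e^{-\frac{|v-u|^2}8-\frac{(|v|^2-|u|^2)^2}{8|v-u|^2}}-c_2|v-u|e^{-\frac{|v|^2+|u|^2}4}
\]
for some $c_1,c_2>0$. In particular, $\FL$ is symmetric and commutes with $f\mapsto f\circ R$.
\item $\mathbb N=\spn\{1,v_1,v_2,v_3,|v|^2\}\sqrt\mu$, and there is $c_0\in(0,1]$ such that
\begin{equation}\label{coer}
\langle\FL f,f\rangle\ge c_0|(\mathbf I-\mathbf P)f|_\nu^2,\qquad f\in L^2_\nu,
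\end{equation}
where $\mathbf P$ is the orthogonal projection of $L^2_v$ onto $\mathbb N$.
\item $\Gamma(f,f)\in\mathbb N^\perp$, and
\[
\Gamma(f,g)(v)=\iint|(v-u)\cdot\omega|\sqrt{\mu(u)}\,\{f(u')g(v')-f(u)g(v)\}\,d\omega du.
\]
\end{enumerate}
Since $|v|^2\le|u'|^2+|v'|^2$, we have $w(v)\le w(u')w(v')$. Hence (III) gives
\begin{equation}\label{Gam}
\|\nu^{-1}\Gamma(f,g)\|_{\infty,\s+\tau}\le C_2\|f\|_{\infty,\s}\|g\|_{\infty,\tau},\qquad \s,\tau\ge0,
\end{equation}
with $C_2$ independent of $\s,\tau$. Since $\beta\ge3$, we have $\nu/w\in L^2_v\cap L^\infty_v$. For $0<\s<\s_*$, the definition of $\s_*$ gives
\begin{equation}\label{theta}
\s|v_3|\le(1-\theta)c_0\nu\le(1-\theta)\nu,\qquad\theta:=1-\s/\s_*>0 .
\end{equation}

The first lemma is a form of Grad's estimate; compare \cite{Guo}.

\begin{lemma}\label{ker}
There are $C,c>0$ such that
\begin{equation}\label{kap}
|k(v,u)|\max\Big\{1,\frac{w(v)}{w(u)}\Big\}\le\kappa(v-u),\qquad \kappa(z):=\frac{C}{|z|}e^{-c|z|^2}.
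\end{equation}
We have $\kappa\in L^1\cap L^2$, so $K$ is bounded on $L^2_v$, and
\begin{equation}\label{graz}
\sup_v\int_{\R^3}\kappa(v-u)|u_3|^{-1/2}\,du<\infty .
\end{equation}
The map $v\mapsto k(v,\cdot)$ is bounded and continuous from $\R^3$ to $L^2(\R^3)$.
\end{lemma}

\begin{proof}
Put $a=|v-u|$ and $b=\big||v|^2-|u|^2\big|/a\le|v+u|$. Then $|v|^2+|u|^2\ge(a^2+b^2)/2$, and
\[
|k(v,u)|\le C(a+a^{-1})e^{-(a^2+b^2)/8},\qquad \frac{w(v)}{w(u)}\le(1+a)^\beta e^{\varsigma ab}.
\]
As $ab\le(a^2+b^2)/2$ and $\varsigma<\frac14$, \eqref{kap} follows. The bound $\int\kappa(z)\,dz_1dz_2\le Ce^{-cz_3^2}$ gives \eqref{graz}. By dominated convergence $v\mapsto k(v,v+\cdot)$ is continuous into $L^2$. Continuity of translations in $L^2$ then gives the last assertion.
\end{proof}

The second lemma is Lions' version of the Lax--Milgram theorem \cite{Li}.

\begin{lemma}\label{lions}
Let $\Phi$ be a subspace of a real Hilbert space $H$. Let $B$ be bilinear on $H\times\Phi$, and let $\alpha>0$. Suppose that, for each $\phi\in\Phi$, $B(\cdot,\phi)$ is continuous and $B(\phi,\phi)\ge\alpha\|\phi\|_H^2$. Then for every $\ell\in H^*$ there is $U\in H$ with $B(U,\cdot)=\ell$ on $\Phi$ and $\|U\|_H\le\|\ell\|/\alpha$.
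\end{lemma}

\begin{proof}
Write $B(\cdot,\phi)=(\cdot,A\phi)_H$. Then $\|A\phi\|_H\ge\alpha\|\phi\|_H$, so $A\phi\mapsto\ell(\phi)$ is a well-defined functional on $A\Phi$ of norm at most $\|\ell\|/\alpha$. Let $U\in\overline{A\Phi}$ represent it.
\end{proof}

\section{Existence for the linearized problem}\label{L}

We now study
\begin{equation}\label{LP}
\begin{cases}
v_3\partial_x\ff+\FL\ff=\tilde S,\qquad (x,v)\in\R_+\times\R^3,\\
\ff(0,v)|_{v_3>0}=\ff(0,Rv)+f_b(Rv),\\
\lim_{x\to\infty}\ff(x,v)=0.
\end{cases}
\end{equation}

\begin{theorem}\label{lin}
Let $\beta\ge3$, $0\le\varsigma<\frac14$ and $0<\s_0<\s_*$. Assume \eqref{comp}, $\tilde S(x,\cdot)\in\mathbb N^\perp$ for a.e.\ $x$, and
\[
M:=|wf_b|_{L^\infty_v}+\|\nu^{-1}\tilde S\|_{\infty,\s_0}<\infty .
\]
Then \eqref{LP} has a solution with $\|\ff\|_{\infty,\s_0}\le C_1M$, where $C_1$ does not depend on the data. It is the only solution with $\|\ff\|_{\infty,\s}<\infty$ for some $\s>0$. If $\tilde S$ is continuous on $\R_+\times\R^3$ and $f_b$ is continuous on $\R^3$, then $\ff$ is continuous on $([0,\infty)\times\R^3)\setminus\gamma_0$.
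\end{theorem}

We first move the problem to the whole line. Let
\[
E=\spn\{1,v_1,v_2,|v|^2\}\sqrt\mu\subset\mathbb N,
\]
so that \eqref{comp} reads $v_3f_b\perp E$. For $x>0$ set
\begin{equation}\label{lift}
f=\ff+e^{-2\s_0x}f_b,\qquad g=\tilde S+e^{-2\s_0x}(\FL f_b-2\s_0v_3f_b).
\end{equation}
Since $f_b=0$ for $v_3\ge0$, the first two lines of \eqref{LP} become $v_3\partial_xf+\FL f=g$ and $f(0,v)=f(0,Rv)$. By \eqref{comp} and \eqref{kap},
\begin{equation}\label{g}
g(x,\cdot)\perp E,\qquad\|\nu^{-1}g\|_{\infty,\s_0}\le CM .
\end{equation}
Call a function on $\R\times\R^3$ \emph{symmetric} if it is invariant under $(x,v)\mapsto(-x,Rv)$. We extend $g$ symmetrically, which preserves \eqref{g}, and consider
\begin{equation}\label{WL}
v_3\partial_xf+\FL f=g,\qquad(x,v)\in\R\times\R^3 .
\end{equation}

For any $g\in L^2_{x,v}$, an \emph{$L^2$ solution} of \eqref{WL} means a distributional solution with $\|f\|_\nu<\infty$. For such a solution $Kf+g\in L^2_{x,v}$. Thus, for a.e.\ $v$, the function $f(\cdot,v)$ lies in $H^1(\R)$ and is the unique square integrable solution of the ordinary differential equation $v_3\partial_xf+\nu f=Kf+g$, namely
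\begin{equation}\label{mild}
f(x,v)=\int_0^\infty e^{-\nu(v)t}(Kf+g)(x-tv_3,v)\,dt .
\end{equation}
In particular $f(\cdot,v)$ is continuous, so a symmetric $L^2$ solution satisfies $f(0,v)=f(0,Rv)$ for a.e.\ $v$.

\subsection{A priori $L^\infty_{x,v}$ estimate}
We take norms in $x$ first. This leaves inequalities for functions of $v$ alone.

\begin{lemma}\label{sup}
Let $0<\s<\s_*$ and let $f$ be an $L^2$ solution of \eqref{WL}. Suppose that, for some $D\geq 0$,
\[
\|e^{\s|x|}f\|_{L^2_{x,v}}\le D,\qquad
\|e^{\s|x|}g(\cdot,v)\|_{L^p_x}\le D\,\frac{\nu(v)}{w(v)}\quad\text{for $p=2,\infty$ and a.e.\ $v$}.
\]
Then $\|f\|_{\infty,\s}\le CD$.
\end{lemma}

\begin{proof}
Let $m_p(v)=\|e^{\s|x|}f(\cdot,v)\|_{L^p_x}\in[0,\infty]$ and $G=e^{\s|x|}|Kf+g|$. By \eqref{mild} and \eqref{theta},
\[
e^{\s|x|}|f(x,v)|\le\int_0^\infty e^{-\theta\nu(v)t}G(x-tv_3,v)\,dt .
\]
Apply H\"older's inequality in $t$, and bound $\|G(\cdot,v)\|_{L^p_x}$ by Minkowski's inequality. For $p=2$ and $p=\infty$ this gives, respectively,
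\begin{align}
m_\infty(v)&\le\frac1{\sqrt{2\theta\nu|v_3|}}\Big(\int|k(v,u)|\,m_2(u)\,du+\frac{D\nu}{w}\Big),\label{m2}\\
m_\infty(v)&\le\frac1{\theta\nu}\Big(\int|k(v,u)|\,m_\infty(u)\,du+\frac{D\nu}{w}\Big).\label{minf}
\end{align}
The integral in \eqref{m2} is at most $\|\kappa\|_{L^2}D$, so $m_\infty\le CD|v_3|^{-1/2}$. Inserting this in \eqref{minf} and using \eqref{graz}, we get $m_\infty\le CD$.

It remains to insert the weight. For $n\geq1$ let $w_n=\min\{w,n\}$ and $Y_n=\|w_nm_\infty\|_{L^\infty_v}<\infty$. Since $w_n(v)/w_n(u)\le\max\{1,w(v)/w(u)\}$, \eqref{minf} and \eqref{kap} yield
\[
w_n(v)m_\infty(v)\le\frac{\|\kappa\|_{L^1}}{\theta\nu(v)}\,Y_n+\frac D\theta .
\]
Outside a ball independent of $n$, the coefficient of $Y_n$ is at most $\frac12$. Inside that ball, $w_nm_\infty\le Cm_\infty\le CD$. Hence $Y_n\le\frac12Y_n+CD$ for every $n$, and the lemma follows.
\end{proof}

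\subsection{Construction of the $L^2$ solution}

\begin{lemma}\label{L2}
Equation \eqref{WL} has at most one $L^2$ solution. Let $0<\s<\s_*$, and let $g$ be symmetric, with $g(x,\cdot)\perp E$ for a.e.\ $x$ and $e^{\s|x|}g\in L^2_{x,v}$. Then \eqref{WL} has a symmetric $L^2$ solution, and
\begin{equation}\label{L2est}
\|e^{\s|x|}f\|_\nu\le C\|e^{\s|x|}g\|_{L^2_{x,v}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be an $L^2$ solution with $g=0$. Multiply the equation by $f$ and integrate, first in $x$ and then in $v$. Since $f(\cdot,v)\in H^1(\R)$, we obtain $\int\langle\FL f,f\rangle\,dx=0$. By \eqref{coer}, $\FL f=0$. Thus $\partial_xf=0$, and $f=0$. This proves uniqueness.

For existence, let
\[
V=\{\varphi\in L^2_\nu:\ \varphi\perp E,\ \varphi\perp v_3E\},
\]
where orthogonality always refers to $\langle\cdot,\cdot\rangle$. The elements of $E$ are even in $v_3$ and those of $v_3E$ are odd, so we have the orthogonal decomposition
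\begin{equation}\label{dec}
L^2_\nu=V\oplus E\oplus v_3E .
\end{equation}
Moreover $\mathbb N\subset E\oplus v_3E$, so $\mathbf P=0$ on $V$. We shall construct $f$ such that
\begin{equation}\label{weak}
\frac d{dx}\langle v_3f,\varphi\rangle=\langle g-\FL f,\varphi\rangle\quad\text{in }\mathcal D'(\R)
\end{equation}
for $\varphi$ in each of the three summands of \eqref{dec}. This implies \eqref{WL}.

\smallskip
\noindent\emph{Step 1. The component in $V$.}
Let $H=L^2(\R;V)$ with norm $\|\cdot\|_\nu$, let $\Phi=H^1(\R;V)$, and put
\begin{align*}
B(U,\phi)&=\int_\R\big\langle U,\ \FL\phi-v_3\big(\partial_x\phi+\s\sgn(x)\phi\big)\big\rangle\,dx,\\
\ell(\phi)&=\int_\R\langle e^{\s|x|}g,\phi\rangle\,dx .
\end{align*}
Since $|v_3|\le C\nu$ and $K$ is bounded on $L^2_v$, $B(\cdot,\phi)$ is continuous on $H$. Since $\int\langle\phi,v_3\partial_x\phi\rangle\,dx=0$, \eqref{coer} and \eqref{theta} give $B(\phi,\phi)\ge\theta c_0\|\phi\|_\nu^2$. Take $U$ from Lemma \ref{lions} and set $h=e^{-\s|x|}U$. Then $h$ takes values in $V$ and satisfies \eqref{L2est}. Choosing $\phi=e^{-\s|x|}\eta(x)\varphi(v)$ with $\eta\in C_c^\infty(\R)$, we find
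\begin{equation}\label{proj}
\frac d{dx}\langle v_3h,\varphi\rangle=\langle g-\FL h,\varphi\rangle\quad\text{for all }\varphi\in V .
\end{equation}
The function $h(-x,Rv)$ has the same properties, because $g$ is symmetric and $V$ and $\FL$ are invariant under $R$. Averaging the two, we may assume that $h$ is symmetric.

\smallskip
\noindent\emph{Step 2. The component in $E$.}
Choose a basis $\psi_1,\dots,\psi_4$ of $E$ with $\langle v_3\psi_i,v_3\psi_j\rangle=\delta_{ij}$, and define
\begin{gather*}
r_i=\langle g-\FL h,v_3\psi_i\rangle,\qquad
a_i(x)=-\langle v_3h(x),v_3\psi_i\rangle-\int_x^\infty r_i(y)\,dy,\\
f=h+\sum_{i=1}^4a_i\psi_i .
\end{gather*}
By Step 1, $\|e^{\s|x|}r_i\|_{L^2_x}\le C\|e^{\s|x|}g\|_{L^2_{x,v}}$; in particular $r_i$ is integrable. As $g$ and $h$ are symmetric and $v_3\psi_i$ is odd in $v_3$, the function $r_i$ is odd in $x$, while $\langle v_3h,v_3\psi_i\rangle$ is even. Hence $\int_x^\infty r_i=\int_{|x|}^\infty r_i$, each $a_i$ is even, and $f$ is symmetric. Also
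\[
e^{\s|x|}\Big|\int_x^\infty r_i(y)\,dy\Big|\le\int_{|x|}^\infty e^{-\s(y-|x|)}\,e^{\s y}|r_i(y)|\,dy,
\]
so Young's convolution inequality shows that $f$ satisfies \eqref{L2est}.

\smallskip
\noindent\emph{Step 3. Verification of \eqref{weak}.}
We have $\FL f=\FL h$ and $v_3(f-h)\in v_3E$.
\begin{itemize}
\item If $\varphi\in V$, then $\langle v_3f,\varphi\rangle=\langle v_3h,\varphi\rangle$, and \eqref{weak} is \eqref{proj}.
\item If $\varphi\in E$, both sides vanish, since $f\perp v_3E$, $g\perp E$ and $\FL\varphi=0$.
\item If $\varphi=v_3\psi_i$, then $\langle v_3f,\varphi\rangle=-\int_x^\infty r_i$, whose derivative is $r_i=\langle g-\FL f,\varphi\rangle$.
\end{itemize}
This completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{lin}}
Let $g$ be the symmetric extension of the source in \eqref{lift}. By \eqref{g}, Lemma \ref{L2} applies with any $\s\in(0,\s_0)$. Let $f$ be the resulting symmetric solution of \eqref{WL}. Then $\ff=f-e^{-2\s_0x}f_b$, restricted to $x>0$, satisfies the first two lines of \eqref{LP}.

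\smallskip
\noindent\emph{Step 1. Decay.}
Lemma \ref{sup} already gives decay at every rate below $\s_0$. To reach $\s_0$ we split the source, as is usual in real interpolation. Fix $\varepsilon>0$ with $\s_0\pm\varepsilon\in(0,\s_*)$. For an integer $n\ge0$, let $g_+=g\mathbf 1_{\{|x|\le n\}}$ and $g_-=g\mathbf 1_{\{|x|>n\}}$. Both are symmetric and orthogonal to $E$. By \eqref{g},
\[
\|e^{(\s_0\pm\varepsilon)|x|}g_\pm(\cdot,v)\|_{L^p_x}\le CMe^{\pm\varepsilon n}\frac{\nu(v)}{w(v)},\qquad p=2,\infty,
\]
with $C$ independent of $n$. Since $\nu/w\in L^2_v$, Lemmas \ref{L2} and \ref{sup} give $L^2$ solutions $f_\pm$ with sources $g_\pm$ and $\|f_\pm\|_{\infty,\s_0\pm\varepsilon}\le CMe^{\pm\varepsilon n}$. By uniqueness $f=f_++f_-$, so
\[
e^{\s_0|x|}w|f|\le CM\big(e^{\varepsilon(n-|x|)}+e^{-\varepsilon(n-|x|)}\big)\le CM\qquad\text{for }n\le|x|\le n+1 .
\]
As $n$ is arbitrary, $\|f\|_{\infty,\s_0}\le CM$. Thus $\|\ff\|_{\infty,\s_0}\le C_1M$, and $\ff$ solves \eqref{LP}.

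\smallskip
\noindent\emph{Step 2. Uniqueness.}
Take two solutions with finite $\|\cdot\|_{\infty,\s}$ norm for some $\s>0$, and extend their difference symmetrically. By the boundary condition, the extension is continuous at $x=0$ for a.e.\ $v$. It is therefore an $L^2$ solution of \eqref{WL} with zero source, and it vanishes by Lemma \ref{L2}.

\smallskip
\noindent\emph{Step 3. Continuity.}
For a.e.\ $v$, the function $f(\cdot,v)$ is continuous and bounded by $CM/w(v)$. By dominated convergence, $x\mapsto f(x,\cdot)$ is bounded and continuous into $L^2_v$. By Lemma \ref{ker},
\[
Kf(x,v)=\langle k(v,\cdot),f(x,\cdot)\rangle
\]
is then bounded and continuous on $\R\times\R^3$. Likewise $Kf_b$ is continuous. Now suppose that $\tilde S$ and $f_b$ are continuous. Then $Kf+g$ is bounded, and it is continuous on $\{x\ne0\}$. If $(x,v)\notin\gamma_0$, we have $x-tv_3\ne0$ for all but at most one $t$. By dominated convergence, the right side of \eqref{mild} is continuous at $(x,v)$. So $f$, and with it $\ff$, has a representative that is continuous off $\gamma_0$. \qed

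\begin{remark}
The two further estimates in \cite[Theorem 3.1]{HJW} also follow. Continuity in $x$ gives $|w\ff(0,\cdot)|_{L^\infty_v}\le C_1M$. From \eqref{lift} and \eqref{L2est} we get
\[
\|e^{\s_0x}\ff\|_{L^2_{x,v}}\le C\big(\|e^{\s_0x}\tilde S\|_{L^2_{x,v}}+|\nu f_b|_{L^2_v}\big).
\]
\end{remark}

\section{Proof of Theorem \ref{main}}\label{M}

Let $X$ be the Banach space of functions on $\R_+\times\R^3$ with $\|f\|_{\infty,\s_0}<\infty$. For $f\in X$, let $Tf\in X$ be the solution of \eqref{LP} with $\tilde S=S+\Gamma(f,f)$. It exists by (III), \eqref{Gam} and Theorem \ref{lin}. The difference $Tf-T\tilde f$ solves \eqref{LP} with zero boundary datum and source
\[
\Gamma(f,f)-\Gamma(\tilde f,\tilde f)=\Gamma(f-\tilde f,f)+\Gamma(\tilde f,f-\tilde f).
\]
Therefore
\begin{align}
\|Tf\|_{\infty,\s_0}&\le C_1\delta+C_1C_2\|f\|_{\infty,\s_0}^2,\notag\\
\|Tf-T\tilde f\|_{\infty,\s_0}&\le C_1C_2\big(\|f\|_{\infty,0}+\|\tilde f\|_{\infty,0}\big)\|f-\tilde f\|_{\infty,\s_0}.\label{con}
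\end{align}
Take $C_0=2C_1$ and $\delta_0=(8C_1^2C_2)^{-1}$. Then $T$ maps the ball $\|f\|_{\infty,\s_0}\le C_0\delta$ into itself, with Lipschitz constant at most $\frac12$. Its fixed point $\ff$ solves \eqref{NL} and satisfies \eqref{est}.

Let $\tilde f$ be any solution with $\|\tilde f\|_{\infty,0}\le C_0\delta_0$ and $\|\tilde f\|_{\infty,\s}<\infty$ for some $\s>0$. Put $\s'=\min\{2\s,\s_0\}$. By \eqref{Gam}, $\|\nu^{-1}(S+\Gamma(\tilde f,\tilde f))\|_{\infty,\s'}<\infty$. Existence and uniqueness in Theorem \ref{lin}, applied with $\s'$ in place of $\s_0$, give $\|\tilde f\|_{\infty,\s'}<\infty$. After finitely many repetitions we have $\tilde f\in X$ and $T\tilde f=\tilde f$. Now \eqref{con} gives $\|\ff-\tilde f\|_{\infty,\s_0}\le\frac12\|\ff-\tilde f\|_{\infty,\s_0}$, so $\tilde f=\ff$.

Finally, let $S$ and $f_b$ be continuous. If $f\in X$ is continuous on $\R_+\times\R^3$, then so is $\Gamma(f,f)$, by (III) and dominated convergence. By Theorem \ref{lin} and induction, every iterate $T^j0$ is continuous on $([0,\infty)\times\R^3)\setminus\gamma_0$. The iterates converge uniformly on this set, so $\ff$ is continuous there. \qed

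\begin{remark}\label{nec}
An upper bound on $\s_0$ is needed, because \eqref{old} fails when $\s>\inf\nu/|v_3|$. To see this, choose $v^*$ with $v^*_3>0$ and $z:=\nu(v^*)/v_3^*<\s$. Choose a bounded $s\in\mathbb N^\perp$, compactly supported in $\{v_3>0\}$, that equals $\sgn(v_1-v_1^*)$ near $v^*$. Take $f_b=0$ and $S=\epsilon e^{-zx}\mathbf 1_{(0,1)}(x)s(v)$. Suppose that for all small $\epsilon>0$ there is a solution with $\|\ff\|_{\infty,\s}=O(\epsilon)$. Extend it symmetrically and put $\hat\ff=\int_\R e^{zx}\ff\,dx$. Near $v^*$ the equation and \eqref{Gam} give
\[
\epsilon s=(\nu-zv_3)\hat\ff-K\hat\ff+O(\epsilon^2).
\]
The first term on the right tends to $0$ as $v\to v^*$, and the second is continuous by Lemma \ref{ker}. The left side jumps by $2\epsilon$ at $v^*$, which is impossible for small $\epsilon$.
\end{remark}

\end{document}
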